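# Two-Qubit Fluxonium Gates near the Decay Limit with a Transmon Coupler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a controlled-Z (CZ) gate for the fluxonium-transmon-fluxonium (FTF) circuit and prove that it nearly minimizes the error from decay of non-computational states. This was the largest error in the 99.922% gate of Ding *et al.* Our gate uses two off-resonant drives of opposite sign and needs no change to the circuit. For a plasmon-coupler coupling $g$ and decay rates $\gamma$ and $\kappa$, its decay error tends to $1.03\sqrt{\gamma\kappa}/g$ or less, instead of growing with the gate time. An exact identity shows that the gate is optimal in the limit of weak excitation, and that no local control of any strength can lower its limiting decay error by more than 39%. With couplings and lifetimes representative of the published device, we estimate a decay error of $6\times10^{-5}$ at 50 ns, compared with $3\times10^{-4}$ for a resonant gate. The results are analytic and hold in a rotating-wave model, to first order in the decay rates. We report no experiment or simulation.

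## I. INTRODUCTION

The fluxonium [1] combines a long-lived qubit transition with plasmon transitions that couple strongly to neighboring circuits. A CZ gate follows from one resonant Rabi cycle through a non-computational state [2]. Ding *et al.* [3] added a transmon coupler, which strengthens the plasmon interaction while keeping the static $ZZ$ rate at a few kHz, and reached 99.922% in 50 ns. Related schemes drive the coupler itself [4–6]. An FTF gate above 99.9% has since been performed in 32 ns [7], and inductively coupled fluxoniums have reached 99.94% [8].

The decay error of a resonant gate is proportional to $t_g/T_\alpha$, where $t_g$ is the gate time and $T_\alpha$ is the lifetime of the driven state, about 10 μs in Ref. [3]. Shortening the pulse trades this error for leakage. Off-resonant gates [9, 10] keep the excited population small, which raises the question of how low the decay error can be made.

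In cavity QED, the error of deterministic gates scales as $\sqrt{\gamma\kappa}/g$ [11]. The lowest prefactors we know of are the values 1.99 and 1.79 of Jandura *et al.* [12], who also consider fluxoniums. For directly interacting ions and Rydberg atoms, lower bounds on the decay error have been obtained by comparing the rate of change of a progress variable with the decay rate [13–16].

In this work, we construct an off-resonant FTF gate and prove lower bounds that match it, exactly for weak excitation and within a factor of 1.63 in general. The gate is a differential ac-Stark gate [9] that addresses the antisymmetric dark state familiar from cavity QED [17], using the two charge lines of Ref. [3]. The bounds follow the strategy of Refs. [13–16], of which Ref. [16] also tracks a state overlap. Our contributions are the optimal operating point and a two-copy identity that gives the sharp constant. In the noise model of Ref. [12], the gate lowers the prefactor from 1.79 to 1.41.

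## II. FTF MODEL

We write states as $|jkl\rangle$ for fluxonium 1, the coupler, and fluxonium 2. The four computational inputs are labeled $x=x_1x_2$, with the coupler in its ground state. Let $a_i=|1\rangle\langle2|$ act on fluxonium $i$, and let $b$ lower the coupler, which has finitely many levels. In the frame of the drive frequency $\omega$, with $\hbar=1$,

$$
\begin{aligned}
H={}&\sum_{i=1,2}\Delta_i a_i^\dagger a_i+\delta\, b^\dagger b+\frac{\eta}{2}b^{\dagger2}b^2\\
&+\Big[g(a_1^\dagger+a_2^\dagger)b+h\,a_1^\dagger a_2+u_1a_1^\dagger+u_2a_2^\dagger+u_cb^\dagger+\text{h.c.}\Big].
\end{aligned}\tag{1}
$$

Here $\Delta_i$ and $\delta$ are the plasmon and coupler frequencies minus $\omega$, $\eta$ is the coupler anharmonicity, $h\ge0$ is the direct plasmon coupling, and the $u$'s are drive amplitudes. Decay is described by the jump operators $\sqrt\gamma\,a_1$, $\sqrt\gamma\,a_2$, and $\sqrt\kappa\,b$.

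Let $\psi_x(t)$ be the noiseless evolution of input $x$, and let a bar denote the average over the four inputs. For $O\in\{a_1,a_2,b\}$, define

$$
\sigma_O^2=\overline{\langle O^\dagger O\rangle_x}-\Big|\overline{\langle O\rangle_x}\Big|^2 .
$$

To first order in $\gamma$ and $\kappa$, decay contributes the average gate infidelity

$$
\epsilon=\frac45\int_0^{t_g}R\,dt+\frac L5,\qquad R=\gamma(\sigma_{a_1}^2+\sigma_{a_2}^2)+\kappa\sigma_b^2, \tag{2}
$$

where $L\ge0$ is the leakage caused by decay (Appendix A).

### A. Gate principles

Set $u_c=0$ and apply weak, slowly varying, real drives. The amplitudes $\alpha_i=\langle a_i\rangle_x$ and $\beta=\langle b\rangle_x$ then obey

$$
\begin{aligned}
\Delta_1\alpha_1+h\alpha_2+g\beta&=-u_1,\\
\Delta_2\alpha_2+h\alpha_1+g\beta&=-u_2,\\
\delta\beta+g(\alpha_1+\alpha_2)&=0 .
\end{aligned}\tag{3}
$$

If $x_i=0$, the $i$th equation is replaced by $\alpha_i=0$. The ac-Stark shift of input $x$ is $E_x=u_1\alpha_1+u_2\alpha_2$.

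We place the drive above the coupler and below both plasmons, with $\delta<0$ and $\Delta_i>h$, and choose

$$
u_1=-(\Delta_1-h)Q(t),\qquad u_2=(\Delta_2-h)Q(t), \tag{4}
$$

where $Q(t)\propto\sin^2(\pi t/t_g)$. We call this the dark drive, because the two fluxoniums exert cancelling forces on the coupler for input 11. With

$$
K=-g^2/\delta,\qquad r_i=\frac{\Delta_i-h}{\Delta_i+K}\in(0,1),
$$

the solution of Eq. (3) is:

| Input | $\alpha_1/Q$ | $\alpha_2/Q$ | $\beta/Q$ |
|---|---|---|---|
| 00 | 0 | 0 | 0 |
| 01 | 0 | $-r_2$ | $-Kr_2/g$ |
| 10 | $r_1$ | 0 | $Kr_1/g$ |
| 11 | 1 | $-1$ | 0 |

The driven $ZZ$ rate is

$$
\zeta=E_{11}-E_{10}-E_{01}+E_{00}=-(K+h)(r_1+r_2)Q^2,
$$

and a CZ gate requires $\int|\zeta|\,dt=\pi$. Both $R$ and $\zeta$ are proportional to $Q^2$, so the gate time drops out of the error:

$$
\epsilon=\frac{4\pi}{5}\frac{R}{|\zeta|}
=\frac{\pi}{20}\,\frac{\gamma\sum_i(3-2r_i+3r_i^2)+\kappa (K/g)^2(3r_1^2+2r_1r_2+3r_2^2)}{(K+h)(r_1+r_2)} . \tag{5}
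$$

Appendix C proves Eq. (5) for the full nonlinear Hamiltonian (1), with a relative correction $O(t_g^{-1})$ and coherent leakage $O(t_g^{-3})$. The proof requires only that $\omega$ avoid a finite set of multiphoton resonances.

### B. Limits on decay-error reduction

Define

$$
\epsilon_*=\frac{4\pi}{5}\frac{\gamma}{G},\qquad G=h+\sqrt{9h^2+6g^2\gamma/\kappa}. \tag{6}
$$

For $h=0$, this is $\epsilon_*=\frac{4\pi}{5\sqrt6}\sqrt{\gamma\kappa}/g\approx1.03\sqrt{\gamma\kappa}/g$. Section III shows that the dark drive reaches $\epsilon_*$. The following two bounds, proved in Appendix B, apply to protocols whose noiseless evolution is a CZ gate up to single-qubit gates.

First, allow arbitrary complex waveforms $u_1,u_2,u_c$ and time-dependent detunings in Eq. (1). Let $\bar n$ be the peak value of the input-averaged non-computational population. If $\bar n<1/4$, then

$$
\epsilon\ge(1-4\bar n)^4\,\epsilon_* . \tag{7}
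$$

This bound assumes neither adiabaticity nor linear response. The dark drive has $\bar n=O(t_g^{-1})$, so $\epsilon_*$ is the exact optimum in the weak-excitation limit.

Second, allow an arbitrary time-dependent Hamiltonian on each of the three circuit elements. This covers resonant gates, echo pulses, and numerically optimized or learned waveforms. Then

$$
\epsilon\ge0.615\,\epsilon_* . \tag{8}
$$

Equation (8) also holds for unequal, time-dependent couplings bounded by $g$ and $h$. It holds as well when $a_i$ and $b$ are replaced by any operators on their respective elements, provided the same operators appear in the coupling and in the decay. The fluxonium $|0\rangle\leftrightarrow|3\rangle$ transition can be included in this way.

## III. GATE CALIBRATION

### A. Optimal operating point

For equal plasmon frequencies, $r_1=r_2=r$. We choose

$$
r=\frac{G+8h}{3G},\qquad Kr=\frac{2g^2\gamma}{\kappa G}. \tag{9}
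$$

Since $G>4h$, we have $r<1$. The required detunings are $\delta=-g^2/K$ and $\Delta_i=(Kr+h)/(1-r)$, which are set by the coupler flux and the drive frequency.

At this point, inequality (B3) is an equality with $X=1$, $Y=r$, and $B=2Kr/g$. It then reads $|\zeta|=(G/\gamma)R$, so Eq. (5) equals $\epsilon_*$. If the point happens to lie on a multiphoton resonance, an arbitrarily small shift of $\omega$ gives a limit arbitrarily close to $\epsilon_*$.

For $h=0$ and $\gamma=\kappa$, the detunings are $\delta=-g/\sqrt6$ and $\Delta_i=g\sqrt{3/2}$. The overall amplitude sets the conditional phase, and virtual-Z gates remove the single-qubit phases.

### B. Frequency flexibility

The plasmon frequencies need not match. As $K$ increases from zero, $K(r_1+r_2)$ increases from $0$ to $\Delta_1+\Delta_2-2h$. Whenever this upper value exceeds $2g\sqrt{\gamma/\kappa}$, there is a coupler frequency with $K(r_1+r_2)=2g\sqrt{\gamma/\kappa}$. Using $3-2r_i+3r_i^2\le4$ in Eq. (5) then gives

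$$
\epsilon\le\frac{2\pi}{5}\left[1+\frac14\Big(\frac{r_1-r_2}{r_1+r_2}\Big)^2\right]\frac{\sqrt{\gamma\kappa}}{g}<\frac{\pi}{2}\frac{\sqrt{\gamma\kappa}}{g}. \tag{10}
$$

The drive frequency can therefore be moved over the range that the coupler can follow. For $h=0$, the error stays below $1.23\,\epsilon_*$ for matched plasmons and below $1.54\,\epsilon_*$ for any mismatch.

### C. Comparison with earlier gates

We take $\gamma=\kappa=1/T_\alpha$ with $T_\alpha=10$ μs, $g/2\pi=300$ MHz, and $h/2\pi=40$ MHz. These values are representative of Device A of Ref. [3], and they give $\epsilon_*=0.51\text{ ns}/T_\alpha$. Appendix E includes that device's unequal couplings, its 352 MHz plasmon mismatch, and its $|0\rangle\leftrightarrow|3\rangle$ transitions. The leading-order error is again $0.51\text{ ns}/T_\alpha$.

An ideal resonant gate with a cosine envelope has $\epsilon=0.062\,t_g/T_\alpha$ (Appendix A). We use this value for the comparison because it is lower than the estimate $t_g/8T_\alpha$ of Ref. [3].

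**TABLE I.** Calculated decay errors at a common lifetime $T_\alpha=10$ μs. The dark-drive entries include the first finite-time correction (Appendix D).

| Gate | Decay error |
|---|---|
| Resonant, 50 ns (duration in Ref. [3]) | $3.1\times10^{-4}$ |
| Resonant, 32 ns (duration in Ref. [7]) | $2.0\times10^{-4}$ |
| Dark drive, 32 ns | $6.0\times10^{-5}$ |
| Dark drive, 50 ns | $5.7\times10^{-5}$ |
| Weak-excitation optimum $\epsilon_*$ | $5.1\times10^{-5}$ |
| Lower bound for any local control | $3.1\times10^{-5}$ |

A resonant cosine pulse would have to last about 8 ns to match $\epsilon_*$.

Jandura *et al.* [12] set $h=0$ and count every decay of $|2\rangle$ as a loss of population. In their model, the dark drive accumulates error at the rate

$$
\gamma\sum_i\overline{|\alpha_i|^2}+\tfrac45\kappa\sigma_b^2=\Big[\tfrac12\gamma(1+r^2)+\tfrac25\kappa(Kr/g)^2\Big]Q^2,
$$

while $|\zeta|=2KrQ^2$. Optimizing $Kr$ gives

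$$
\epsilon=\pi\sqrt{\frac{1+r^2}{5}}\;\frac{\sqrt{\gamma\kappa}}{g}. \tag{11}
$$

The prefactor is 1.48 at $r=1/3$ and tends to $\pi/\sqrt5<1.41$ as $r\to0$, compared with their 1.79. The improvement requires two local drives, whereas their gates use a single cavity drive.

## IV. OUTLOOK

Within the model, the dark drive removes most of the decay error of resonant FTF gates, and Eq. (8) shows that little more can be gained by pulse design. Larger gains require stronger coupling, lower loss, or additional resources such as heralding [18]. We have not determined the best constant for strongly excited protocols, which lies between $0.615\,\epsilon_*$ and $\epsilon_*$.

Decoherence of the computational states would become the leading error. With the relaxation times, echo times, and error formula of Ref. [3], it contributes $2.3\times10^{-4}$ at 50 ns. The two contributions then total $2.9\times10^{-4}$, compared with $5.4\times10^{-4}$ for a resonant gate.

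This budget corresponds to 99.97%, but it is a prediction and not a new fidelity record. The model omits counter-rotating terms, the small $|0\rangle\leftrightarrow|1\rangle$ charge matrix elements, pure dephasing of the non-computational states, and spectator qubits. It also assumes independent loss channels that are spectrally flat near the drive. These assumptions can be tested on existing FTF devices.

## APPENDIX A: ERROR MODELING

For two qubits, the average fidelity is $F=(4F_e+1-L)/5$, where $F_e$ is the entanglement fidelity and $L$ is the mean leakage [19]. Attach a reference system and let $|\Omega(t)\rangle=\frac12\sum_x|x\rangle_{\rm ref}|\psi_x(t)\rangle$. For the noisy state $\rho$, the Hamiltonian cancels in the derivative of $\langle\Omega|\rho|\Omega\rangle$. To first order, a jump operator $\sqrt\Gamma\,O$ contributes

$$
-\Gamma\big(\langle\Omega|O^\dagger O|\Omega\rangle-|\langle\Omega|O|\Omega\rangle|^2\big)=-\Gamma\sigma_O^2 .
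$$

Hence $1-F_e=\int R\,dt$, which gives Eq. (2). The rate $R$ does not depend on the choice of input basis.

For a resonant cycle on an isolated transition, let $\theta(t)$ be the rotation angle and $p=\sin^2(\theta/2)$. Then $RT_\alpha=p/4-p(1-p)/16$. Jumps occur at the mean rate $p/4T_\alpha$, and the rest of the pulse re-excites the system with probability $p$. Therefore

$$
\epsilon=\frac1{T_\alpha}\int\Big(\frac{3p}{20}+\frac{p^2}{10}\Big)dt .
$$

A cosine envelope has $\theta=s-\sin s$ with $s=2\pi t/t_g$. In terms of Bessel functions, the time average of $p$ is $[1-J_1(1)]/2=0.280$, and that of $p^2$ is $3/8-J_1(1)/2+J_2(2)/8=0.199$. Thus $\epsilon=0.062\,t_g/T_\alpha$.

## APPENDIX B: LOWER BOUNDS

### 1. Two-copy identity

Take two copies of the circuit and mark the second with a prime. Let $S_i$ swap fluxonium $i$ between the copies, as in two-copy purity measurements [20]. Define

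$$
\Psi=\psi_{11}\otimes\psi_{00},\qquad \Phi_1=S_1(\psi_{01}\otimes\psi_{10}),\qquad \Phi_2=S_2(\psi_{10}\otimes\psi_{01}),
$$

and $I_i=\langle\Phi_i|\Psi\rangle$. Initially $I_i=1$, and after a CZ gate $I_i=-1$. Single-qubit gates applied afterwards leave $I_i$ unchanged, and those applied beforehand can be absorbed into the input basis.

The state $\Psi$ evolves under $H+H'$, and $\Phi_i$ evolves under $S_i(H+H')S_i$. Write $D_O=O-O'$, $W_1=gb+ha_2$, and $W_2=gb+ha_1$. All control terms cancel in the difference of the two generators, which is $D_{a_i}^\dagger D_{W_i}+\text{h.c.}$ We obtain the exact identity

$$
\begin{aligned}
i\dot I_i&=g\,T_i(a_i,b)+h\,T_i(a_1,a_2),\\
T_i(O,N)&=\langle D_O\Phi_i|D_N\Psi\rangle+\langle D_N\Phi_i|D_O\Psi\rangle .
\end{aligned}\tag{B1}
$$

To relate this to $R$, split $\sigma_O^2=c_O^2+q_O^2$. Here $c_O^2$ is the variance of the four numbers $\langle O\rangle_x$, and $q_O^2$ is the average of $\langle O^\dagger O\rangle_x-|\langle O\rangle_x|^2$. Decompose

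$$
D_O\Psi=m_O\Psi+f_O,\qquad D_O\Phi_i=\tilde m_O\Phi_i+\tilde f_O,
$$

with $f_O\perp\Psi$ and $\tilde f_O\perp\Phi_i$. In both states, $O$ and $O'$ act on different factors of a product. Hence $m_O=\langle O\rangle_{11}-\langle O\rangle_{00}$ and $\tilde m_O=\pm(\langle O\rangle_{10}-\langle O\rangle_{01})$, and

$$
|m_O|^2+|\tilde m_O|^2\le8c_O^2,\qquad \|f_O\|^2+\|\tilde f_O\|^2=4q_O^2 . \tag{B2}
$$

### 2. Two inequalities

For real $X,Y,B$,

$$
X(gB+2hY)\le\frac{G}{8\gamma}\big[\gamma(3X^2-2XY+3Y^2)+\kappa B^2\big]. \tag{B3}
$$

Indeed, $G^2-2hG-8h^2=6g^2\gamma/\kappa$, so eight times the difference of the two sides is

$$
3G\Big(Y-\frac{G+8h}{3G}X\Big)^2+\frac{G\kappa}{\gamma}\Big(B-\frac{4g\gamma}{\kappa G}X\Big)^2 .
$$

For real vectors $s=(s_1,s_2,s_b)$ and $w=(w_1,w_2,w_b)$, define $\|s\|^2=\gamma(s_1^2+s_2^2)+\kappa s_b^2$ and

$$
\mathcal B(s,w)=g\big[s_b(w_1+w_2)+w_b(s_1+s_2)\big]+2h(s_1w_2+s_2w_1).
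$$

In this notation $R=\|\sigma\|^2=\|c\|^2+\|q\|^2$. Relative to this norm, $\gamma\mathcal B$ has eigenvalues $-2h$ and $h\pm z$, where $z=\sqrt{h^2+2g^2\gamma/\kappa}$. The Cauchy-Schwarz inequality gives $2h+5z\le3\sqrt{6h^2+3z^2}=3(G-h)$, so $h+z\le3G/5$. Therefore

$$
|\mathcal B(s,w)|\le\frac{3G}{5\gamma}\|s\|\,\|w\| . \tag{B4}
$$

### 3. Arbitrary local control

Let $M=2-|\Psi\rangle\langle\Psi|$ and $\tilde M=2-|\Phi_i\rangle\langle\Phi_i|$. By Eq. (B2),

$$
\langle D_O\Psi|M|D_O\Psi\rangle+\langle D_O\Phi_i|\tilde M|D_O\Phi_i\rangle\le8\sigma_O^2 .
$$

Any two vectors satisfy $|\langle\tilde v|v\rangle|^2\le\mu^2\langle\tilde v|\tilde M|\tilde v\rangle\langle v|M|v\rangle$, where $\mu^2$ is the largest eigenvalue of

$$
\tilde M^{-1}M^{-1}=\tfrac14\big(1+|\Phi_i\rangle\langle\Phi_i|\big)\big(1+|\Psi\rangle\langle\Psi|\big).
$$

On a plane containing $\Psi$ and $\Phi_i$, this operator has trace $1+|I_i|^2/4$ and determinant $1/4$. On the complement it equals $1/4$. Hence

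$$
\mu=\frac{|I_i|+\sqrt{8+|I_i|^2}}{4}\le0.77+0.3|I_i|^2,
$$

where we used $y\le\frac14+y^2$ and $\sqrt{8+y^2}\le2.83+0.2y^2$.

Cauchy-Schwarz now gives $|T_i(O,N)|\le8\mu\,\sigma_O\sigma_N$. Equations (B1) and (B4) then imply

$$
\sum_{i=1,2}\frac{|\dot I_i|}{0.77+0.3|I_i|^2}\le4\mathcal B(\sigma,\sigma)\le\frac{12G}{5\gamma}R . \tag{B5}
$$

The line element $|dI|/(0.77+0.3|I|^2)$ is that of a sphere in stereographic coordinates, with the unit disk inside one hemisphere. The shortest path from $1$ to $-1$ is therefore the real segment, whose length is

$$
\frac{2}{\sqrt{0.231}}\arctan\sqrt{\frac{0.3}{0.77}}>2.32 .
$$

Integrating Eq. (B5) and using Eq. (2) gives $\epsilon/\epsilon_*\ge5(2.32)/6\pi>0.615$, which is Eq. (8). The argument used only upper bounds on the couplings and no property of $a_i$ or $b$.

### 4. Weak excitation

Let $\nu=1-4\bar n>0$. We first show that $I_1$ and $I_2$ wind around the origin together.

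Split $\Psi$ and $\Phi_i$ into components parallel and orthogonal to $\Psi(0)$. Write the moduli of the parallel components as $\cos\vartheta$ and $\cos\tilde\vartheta$. Their contribution $I_0$ to $I_i$ is the same for both $i$, and $|I_i-I_0|\le\sin\vartheta\sin\tilde\vartheta$. Equation (1) conserves the qubit labels, so $\sin^2\vartheta+\sin^2\tilde\vartheta\le4\bar n$. This is equivalent to $\cos(\vartheta+\tilde\vartheta)\cos(\vartheta-\tilde\vartheta)\ge\nu$, and hence

$$
|I_i|\ge|I_0|-|I_i-I_0|\ge\cos(\vartheta+\tilde\vartheta)\ge\nu .
$$

Each $\arg I_i$ thus stays within $\pi/2$ of $\arg I_0$ and equals it at both ends. It follows that $\Theta=(\arg I_1+\arg I_2)/2$ changes by an odd multiple of $\pi$.

We bound $\dot\Theta$ by expanding $\frac i2\sum_i\dot I_i/I_i$ in $m$ and $f$, using Eq. (B1).

*Terms with two factors of $m$.* Recall that $\langle a_i\rangle_x=0$ when $x_i=0$. Put $P_1=\langle a_1\rangle_{10}$, $P_2=\langle a_2\rangle_{01}$, and $Q_i=\langle a_i\rangle_{11}$. Define

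$$
\begin{gathered}
P_\pm=\tfrac12(P_1\pm P_2),\qquad Q_\pm=\tfrac12(Q_1\pm Q_2),\\
B_+=\langle b\rangle_{11}-\langle b\rangle_{00},\qquad B_-=\langle b\rangle_{10}-\langle b\rangle_{01}.
\end{gathered}
$$

Then $m_{a_j}=Q_j$, $\tilde m_{a_j}=P_j$, $m_b=B_+$, and $\tilde m_b=(-1)^iB_-$. These terms sum to

$$
Z=P_+^*(gB_++2hQ_+)-(gB_-+2hP_-)^*Q_- .
$$

Direct evaluation of $c_{a_j}^2$, together with Eq. (B2) for $b$, gives

$$
\|c\|^2\ge\frac18\sum_\pm\Big[\gamma\big(3|P_\pm|^2-2|P_\pm||Q_\pm|+3|Q_\pm|^2\big)+\kappa|B_\pm|^2\Big].
$$

Applying Eq. (B3) to the moduli in each term of $Z$ yields $|Z|\le(G/\gamma)\|c\|^2$.

*Terms with one factor of $f$.* Orthogonality gives $|\langle\Phi_i|f_O\rangle|\le\sqrt{1-|I_i|^2}\,\|f_O\|$, and likewise for $\langle\tilde f_O|\Psi\rangle$. Let $\tau=\sqrt{\nu^{-2}-1}$. By Eq. (B2), these terms contribute at most $4\sqrt2\,\tau(c_Oq_N+c_Nq_O)$ to $|T_i(O,N)/I_i|$.

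*Terms with two factors of $f$.* These contribute at most $4q_Oq_N/\nu$ to $|T_i(O,N)/I_i|$.

Collecting the three contributions and using Eq. (B4),

$$
\begin{aligned}
|\dot\Theta|&\le\frac G\gamma\|c\|^2+2\sqrt2\,\tau\,\mathcal B(c,q)+\frac{\mathcal B(q,q)}{\nu}\\
&\le\frac G\gamma\Big[\|c\|^2+\frac{6\sqrt2}{5}\tau\|c\|\|q\|+\frac{3}{5\nu}\|q\|^2\Big]\\
&\le\frac G\gamma\Big[\Big(1+\frac95\tau^2\Big)\|c\|^2+\Big(\frac25+\frac3{5\nu}\Big)\|q\|^2\Big].
\end{aligned}
$$

Both coefficients are at most $(1+\tau^2)^2=\nu^{-4}$. Hence $\int R\,dt\ge\pi\nu^4\gamma/G$, which proves Eq. (7).

A small coherent error only displaces the endpoints of the $I_i$, so both bounds on $\int R\,dt$ change continuously with it.

## APPENDIX C: ADIABATIC EVOLUTION

Each input evolves in its own invariant subspace under a real symmetric matrix $H_x(Q)$. Assume that zero is a simple eigenvalue of $H_x(0)$. Changing $\omega$ by $d\omega$ shifts every $N$-excitation level by $-N\,d\omega$, so this assumption excludes only finitely many drive frequencies.

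For small $Q$, there is then an analytic, real, normalized eigenvector $\phi(Q)$ with $\phi(0)=|x\rangle$. Its first-order part solves Eq. (3). Its eigenvalue $E(Q)$ is even in $Q$, because conjugation by $(-1)^N$ reverses the drive.

Take $Q=\lambda t_g^{-1/2}\sin^2(\pi t/t_g)$. Let $\mathcal S$ be the inverse of $H_x-E$ on the complement of $\phi$, and set

$$
\chi=e^{-i\int E\,dt}\big(\phi+i\dot Q\,\mathcal S\,\partial_Q\phi\big).
$$

Substitution gives

$$
(i\partial_t-H_x)\chi=-e^{-i\int E\,dt}\frac{d}{dt}\big(\dot Q\,\mathcal S\,\partial_Q\phi\big)=O(t_g^{-5/2}).
$$

Integrating this residual shows that $\psi_x=e^{-i\int E\,dt}\phi+O(t_g^{-3/2})$, uniformly in time. Four consequences follow.

1. The final coherent leakage is $O(t_g^{-3})$.
2. The conditional phase is $\frac38\lambda^2(K+h)(r_1+r_2)+O(t_g^{-1})$. By continuity, $\lambda$ can be chosen to make it exactly $\pi$.
3. The rate $R$ differs from its linear-response value by $O(Q^4)+O(Qt_g^{-3/2})=O(t_g^{-2})$.
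4. After a jump $O$, the component of $O\psi_x$ orthogonal to $\psi_x$ has norm $O(t_g^{-1})$. The resulting leakage is $O(t_g^{-1})$ times a decay rate.

Finally, decay changes the density matrix by $O(t_g^{1/2})$ times a decay rate. Its interference with the residual coherent amplitude is therefore of the same order as item 4. Together these estimates give Eq. (5) with relative error $O(t_g^{-1})$.

## APPENDIX D: FINITE GATE TIME

We evaluate the $1/t_g$ correction at a point near the optimum. In this appendix and the next, frequencies are divided by $2\pi$ and given in GHz. Take

$$
g=0.30,\quad h=0.04,\quad \Delta_i=0.50,\quad \delta=-0.25,\quad \eta=-0.38,
$$

with $u_1=-u_2=u$ and $\gamma=\kappa=1/T_\alpha$. The nearest accessible resonance is a three-photon transition detuned by 0.22 GHz.

Write $H=H_0+uV$, and let $\phi_1$ and $\phi_2$ be the first- and second-order corrections to $|x\rangle$.

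- For input 10, $\phi_1=(-1.163,-1.395)$ on $|200\rangle,|110\rangle$, and $\phi_2=(3.070,1.480)$ on $|210\rangle,|120\rangle$. Input 01 follows by symmetry.
- For input 11, $\phi_1=-3.074\,(|201\rangle-|102\rangle)/\sqrt2$, and $\phi_2=(-5.855,3.554,2.423)$ on $|202\rangle$, $(|211\rangle+|112\rangle)/\sqrt2$, $|121\rangle$.

The energy coefficients are $E^{(2)}=\langle x|V|\phi_1\rangle$ and $E^{(4)}=\langle\phi_1|V|\phi_2\rangle-E^{(2)}\|\phi_1\|^2$. The mean excitation number is $N_x=-\partial E_x/\partial\omega$. This gives

$$
\begin{aligned}
E_{10}&=-1.163u^2-0.447u^4, & N_{10}&=3.299u^2-1.27u^4,\\
E_{11}&=-4.348u^2+15.64u^4, & N_{11}&=9.452u^2-51.75u^4 .
\end{aligned}
$$

Using $\langle a_1\rangle_{10}=\frac12\partial_uE_{10}$, $\langle a_1\rangle_{11}=\frac14\partial_uE_{11}$, and $\overline{\langle b\rangle_x}=0$, we find

$$
\zeta=-2.022u^2(1-8.17u^2),\qquad RT_\alpha=2.621u^2-1.28u^4 .
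$$

Jumps produce leakage at the rate

$$
\frac{u^4}{T_\alpha}\sum_O\overline{\big\|O\phi_2-\langle x|O|\phi_1\rangle\phi_1\big\|^2}=\frac{24.1\,u^4}{T_\alpha}.
$$

The leading nonadiabatic correction is imaginary and does not contribute at this order.

For $u=u_0\sin^2(\pi t/t_g)$, the phase condition gives $u_0^2=0.659\text{ ns}/t_g$ at leading order, and $\int u^4dt/\int u^2dt=35u_0^2/48$. Equation (2) becomes

$$
\epsilon=\frac{0.518\text{ ns}}{T_\alpha}\Big(1+\frac{4.8\text{ ns}}{t_g}+\cdots\Big). \tag{D1}
$$

At 50 ns, $u_0\approx0.115$ and $\bar n\approx0.05$. In linear response, the pulse leaves a mode of detuning $d$ with at most $[(d\,t_g)^2-1]^{-2}$ times its peak population. The smallest driven one-photon detuning is 0.355, so this leakage is below $10^{-6}$. These finite-time figures are perturbative estimates, not rigorous bounds.

## APPENDIX E: DEVICE A

For the fluxonium parameters of Device A, Ref. [21] lists:

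| | $\omega_{12}$ | $\omega_{03}$ | $n_{12}$ | $n_{03}$ |
|---|---|---|---|---|
| Fluxonium 1 | 5.621 | 8.347 | 0.562 | 0.488 |
| Fluxonium 2 | 5.269 | 7.461 | 0.557 | 0.498 |

We choose $\omega=4.95$ and a coupler frequency $\omega_c=4.70$, inside its tuning range of about 4.6 to 6.1. The coupler matrix element is $\sqrt{\omega_c/16E_C}=0.958$. The charge couplings of Ref. [3] then give $g_1=0.307$, $g_2=0.299$, and $h=0.039$. The detunings are $\Delta_1=0.671$, $\Delta_2=0.319$, and $\delta=-0.25$.

To include the upper transition, take $a_i=|1\rangle\langle2|+(n_{03}/n_{12})|0\rangle\langle3|$. Equation (3), with couplings $g_i$, then also holds for $x_i=0$ if $\Delta_i$ is replaced by $(\omega_{03}-\omega)(n_{12}/n_{03})^2$. This equals 4.505 for fluxonium 1 and 3.141 for fluxonium 2. For $(u_1,u_2)=(-2.2,1)\,u$, the solution is:

| Input | $\alpha_1/u$ | $\alpha_2/u$ | $\beta/u$ | $E_x/u^2$ |
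|---|---|---|---|---|
| 00 | 0.479 | −0.341 | 0.180 | −1.395 |
| 01 | 0.604 | −1.840 | −1.460 | −3.169 |
| 10 | 2.314 | −0.554 | 2.179 | −5.646 |
| 11 | 3.482 | −3.568 | 0.008 | −11.229 |

The variances of the three amplitude columns are 1.561, 1.652, and 1.676, and $|\zeta|=3.81u^2$. The leading-order decay error is therefore

$$
\epsilon=\frac{4\pi}{5T_\alpha}\cdot\frac{4.889}{2\pi\times3.81\text{ GHz}}=\frac{0.51\text{ ns}}{T_\alpha}.
$$
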